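# Adaptive Certainty-Equivalence Control Under Disturbances: Input-to-State Stability and Its Exact Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask when a continuous-time, linearly parameterized nonlinear system that can be made Input-to-State Stable (ISS) for each known parameter value can also be made ISS when the parameter is unknown. Suppose that there are $l$ parameters and that the nominal overshoot, the nominal disturbance gain and the regressor grow with exponents $p$, $q$ and $b$. We prove that all such systems admit an adaptive ISS controller if and only if $bq(1-p^{-l})<1$. Sufficiency is obtained with a regulation-triggered least-squares scheme that needs no excitation, no matching or triangular structure and no bound on the disturbance. The scheme also covers non-polynomial growth, and a variant of it needs no bound on the parameters. Necessity is shown by smooth four-dimensional systems whose state no causal controller can keep bounded. One of them has a single parameter and is made ISS by a smooth static feedback when that parameter is known, yet every adaptive controller for it is destabilized by an arbitrarily small, vanishing disturbance.

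## 1. Introduction

Karafyllis and Krstic [1] showed that a nominal stabilizer can be made adaptive, with no growth restrictions, by updating a least-squares estimate when the state violates its nominal bound. Their parameter-observability assumption was removed in [2]. These results concern disturbance-free plants. Simulations suggested robustness, but it is reported in [3] that attempts to prove it did not succeed. The underlying question is the basic one of robust adaptive control: *if each plant of a family can be made ISS, can the family be made ISS without knowledge of the parameter?*

The available answers require additional structure. The design in [3] is for a scalar linear plant. Deadzone-adapted controllers [4,5] give practical regulation for matched and strict-feedback uncertainties. The estimation-based designs in [6,7] need growth or matching conditions, or nominal controllers that are ISS with respect to the parameter error. The supervisory schemes in [8,9] switch among finitely many controllers. In discrete time, [10] assumes nominal controllers that tolerate a fixed parameter error, and [11] gives semi-global and regional results. Exact limits are known for scalar discrete-time plants, starting with the critical growth exponent 4 of Guo [12]; see [13,14] for bounded disturbances. Those limits rely on the fact that the controller cannot react between samples. We know of no corresponding limit for a controller that measures the full state continuously.

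We show that such a limit exists and we determine it. Theorem 3.1 gives an adaptive controller that achieves ISS under a single growth assumption. Theorem 3.2 gives boundedness and an asymptotic gain when no parameter bound is known. For polynomial growth the assumption reads

$$bq\,(1-p^{-l})<1. \tag{1.1}$$

For comparison, $bq<1$ is the small-gain condition under which a frozen estimate already keeps the state bounded. If the nominal overshoot is linear ($p=1$), then (1.1) allows every polynomial regressor. Theorem 4.1 shows that whenever (1.1) fails, even with equality, some system with these exponents defeats all controllers. Thus the disturbance-free theory of [1,2] has no unconditional robust counterpart.

Several ideas are borrowed. Regulation-triggered certainty equivalence is due to [1], and the use of ISS as a state-dependent stability margin is due to [15]. Bounding prediction errors through the growth of a determinant is standard in least-squares theory and online learning [12,16,17]. The proof of Theorem 3.2 uses scale-independent hysteresis switching [8]. Building a bad plant as a limit of auxiliary parameter values is familiar from discrete-time impossibility proofs [13,14].

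*Notation.*

* $|\cdot|$ is the Euclidean norm or the induced matrix norm. A prime denotes transposition, and $e_1,\dots,e_l$ is the standard basis of $\Re^l$.
* $K_\infty$ and $KL$ are the usual classes of comparison functions. $S^{(j)}$ is the $j$-fold composition of $S$.
* $\|d\|_I$ is the essential supremum of $|d|$ on $I$. We write $\|d\|=\|d\|_{\Re_+}$ and $\limsup|d|=\lim_{t\to\infty}\|d\|_{[t,\infty)}$.

## 2. Assumptions and Description of the Robust Adaptive Regulator

We study the system

$$\dot x=f(x,u)+h(x,u)\big(g(x,u)\theta+d\big),\qquad x\in\Re^n,\ u\in\Re^m,\ d\in\Re^\nu,\ \theta\in\Theta\subseteq\Re^l, \tag{2.1}$$

where $f,g,h$ are known locally Lipschitz mappings, $\theta$ is an unknown constant and $d$ is an unmeasured disturbance. The plant of [1] is the case $h=I$, $d=0$. No rank condition is imposed on $h$.

A *controller* is any rule that determines $u(t)$ from the restriction of $x$ to $[0,t]$. A closed-loop *solution* is a locally absolutely continuous $x$ for which $u$ is measurable and locally bounded and (2.1) holds almost everywhere. A controller is *admissible* if, for every $\theta\in\Theta$, $x(0)$ and $d\in L^\infty_{loc}$, there is a solution that extends all other solutions and is either defined on $\Re_+$ or unbounded. This covers all well-posed static, dynamic, hybrid and delay feedback laws.

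Fix a continuous, positive definite, radially unbounded function $N:\Re^n\to\Re_+$ that measures the size of the state, for example $N(x)=|x|$.

**(H1)** *There exist $\beta\in KL$, $\gamma\in K_\infty$ and, for each $\theta\in\Theta$, an admissible controller $K_\theta$ such that every solution of (2.1) with parameter $\theta$ and controller $K_\theta$ satisfies*

$$N(x(t))\le\max\big\{\beta(N(x(s)),t-s),\ \gamma(\|d\|_{[s,t]})\big\},\qquad 0\le s\le t. \tag{2.2}$$

**(H2)** *There exists a non-decreasing $G:\Re_+\to[1,\infty)$ such that $|g(x(t),u(t))|\le G(N(x(t)))$ along the solutions in (H1).*

For a static feedback $u=k(\theta,x)$, assumption (H1) is ordinary ISS. If $k$ is continuous and $\Theta$ is compact, (H2) only names a bound that always exists. We do not assume any regularity of $K_\theta$ in $\theta$.

Choose $\sigma\in K_\infty$ with $\sigma(r)\ge\max\{r,\beta(r,0)\}$ and put

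$$S(r)=2\sigma(r),\qquad \rho(r)=\gamma^{-1}(r/2). \tag{2.3}$$

Thus $S$ bounds the overshoot, and $\rho(r)$ is a disturbance magnitude that is tolerated at state size $r$. The last assumption says that the factor by which the regressor bound grows over $l$ overshoots is small compared with the tolerated disturbance.

**(H3)** *The following limit holds:*

$$\lim_{r\to\infty}\frac{G(S^{(l)}(r))}{G(r)\,\rho(S^{(l)}(r))}=0. \tag{2.4}$$

We now describe the regulator for a compact, not necessarily convex, set $\Theta$. Choose a continuous $T:(0,\infty)\to[1,\infty)$ with $\beta(r,T(r))\le r/2$. For $P>0$ define the staircase

$$\Pi(P,t)=2^{-j}P\quad\text{for }t\in[T_j(P),T_{j+1}(P)),\qquad T_j(P)=\sum_{i=0}^{j-1}T(2^{-i}P). \tag{2.5}$$

Start with $\tau_0=0$, any $\hat\theta_0\in\Theta$ and any $P_0>0$ with $P_0\ge\sigma(N(x(0)))$. On $[\tau_k,\tau_{k+1})$ apply the nominal controller $K_{\hat\theta_k}$, started at time $\tau_k$. The event trigger is

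$$\tau_{k+1}=\inf\{t>\tau_k:N(x(t))\ge2\Pi(P_k,t-\tau_k)\},\qquad P_{k+1}=\sigma(N(x(\tau_{k+1}))), \tag{2.6}$$

with $\inf\emptyset=\infty$. We write $P(t)=\Pi(P_k,t-\tau_k)$ for $t\in[\tau_k,\tau_{k+1})$.

At the event $\tau_k$, $k\ge1$, one scalar equation for $\theta$ is extracted from the data recorded since the previous event. For $\tau_{k-1}\le s<t\le\tau_k$ and $\lambda\in\Re^n$ with $W=\int_s^t|h'\lambda|>0$, define

$$\varphi=\frac1W\int_s^tg'h'\lambda,\qquad Y=\frac{\lambda'}{W}\Big(x(t)-x(s)-\int_s^tf\Big),\qquad r=\max\Big\{N(x(\tau_k)),\ \max_{[s,t]}N(x)\Big\}, \tag{2.7}$$

where $f,g,h$ are evaluated along $(x,u)$. We say that $(s,t,\lambda)$ *refutes* $\hat\theta_{k-1}$ if

$$Y-\varphi'\hat\theta_{k-1}>\rho(r). \tag{2.8}$$

We will show that a refuting triple with rational entries always exists. Take the first one in a fixed enumeration and denote the quantities (2.7) by $\varphi_k,Y_k,r_k$. We call $r_k$ the *level* of the event. The update law is

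$$\hat\theta_k\in\arg\min_{\vartheta\in\Theta}J_k(\vartheta),\qquad J_k(\vartheta)=\tfrac12J_{k-1}(\vartheta)+(Y_k-\varphi_k'\vartheta)^2,\qquad J_0=0, \tag{2.9}$$

with ties broken lexicographically. The regulator does not use $G$, $\dot x$ or a bound on $d$.

## 3. Analysis of the Adaptive Scheme Under Disturbances

We state the positive results first and then prove them.

**Theorem 3.1:** *Let $\Theta$ be compact and let (H1), (H2), (H3) hold. There exist $\tilde\beta\in KL$ and $\Gamma\in K_\infty$ with the following property. For all $\theta,\hat\theta_0\in\Theta$, $x(0)\in\Re^n$, $d\in L^\infty$ and $P_0>0$ with $P_0\ge\sigma(N(x(0)))$, the solution of (2.1) with the regulator (2.5)–(2.9) is unique, is defined for all $t\ge0$, has finitely many events on bounded intervals and satisfies*

$$N(x(t))\le\max\big\{\tilde\beta(P_0,t),\ \Gamma(2\|d\|)\big\}\quad\text{for all }t\ge0, \tag{3.1}$$

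$$\limsup_{t\to\infty}N(x(t))\le\Gamma(\limsup|d|). \tag{3.2}$$

For $x(0)\neq0$, the choice $P_0=\sigma(N(x(0)))$ makes (3.1) an ISS estimate with no residual term. For $x(0)=0$, the number $P_0$ may be arbitrarily small. By (3.2), the state is regulated to zero whenever the disturbance tends to zero.

**Theorem 3.2:** *Let $\Theta$ be a closed convex polyhedron, for example $\Re^l$, and put $\Theta_j=\{\theta\in\Theta:|\theta|\le j\}$ for positive integers $j$. Suppose that (H1), (H2), (H3) hold on each non-empty $\Theta_j$, with $\beta,\gamma,\sigma,G$ depending on $j$ and with nominal controllers that are admissible on all of $\Theta$. Let $\Gamma_j$ be the gain constructed in the proof of Theorem 3.1 for $\Theta_j$, enlarged so that $\Gamma_j(s)\ge js$. Then there is one admissible controller such that, for all $\theta\in\Theta$, $x(0)\in\Re^n$ and $d\in L^\infty$, the state is bounded and*

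$$\limsup_{t\to\infty}N(x(t))\le2\Gamma_j(\|d\|)\quad\text{for every positive integer }j\ge|\theta|. \tag{3.3}$$

Let $p\ge1$, $q>0$, $b\ge0$. We say that (2.1) is of *type* $(l,p,q,b)$ if $\Theta\subset\Re^l$ is compact and (H1), (H2) hold, for some $N$ and some constant $L\ge 1$, with

$$\beta(r,0)\le L(1+r)^p,\qquad\gamma(r)\le L(1+r)^q,\qquad G(r)=L(1+r)^b .$$

**Corollary 3.3:** *If $bq(1-p^{-l})<1$, then every system of type $(l,p,q,b)$ has an adaptive controller for which the conclusions of Theorem 3.1 hold.*

Assumption (H3) also holds for an arbitrary $\gamma$ in two cases: when $G$ is bounded, and when $\sigma$ is linear and $G$ is a polynomial. In both cases $G(S^{(l)}(r))/G(r)$ is bounded.

**Example 3.4:** We add disturbances to Example 4.3 of [1, Part II]:

$$\dot x_1=x_2,\qquad\dot x_2=x_1^2+\theta_1x_2+x_3+d_1,\qquad\dot x_3=\theta_2x_1^2+u+d_2 .$$

Put $\bar x_3=x_1^2+\theta_1x_2+x_3$. The nominal feedback is $u=-k_1x_1-k_2x_2-2x_1x_2-(\theta_1+k_3)\bar x_3-\theta_2x_1^2$, with $k_i>0$ and $k_2k_3>k_1$. It gives a Hurwitz linear system in $(x_1,x_2,\bar x_3)$ with input $(0,d_1,\theta_1d_1+d_2)'$. With $N(x)=|x_1|+|x_2|+|x_1^2+x_3|$, the system is therefore of type $(2,1,1,2)$ on every compact parameter set. Theorem 3.2 applies with $\Theta=\Re^2$. ◁

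**Proof of Theorem 3.1:** The proof rests on four claims. Claims 1–4 use the true parameter only through (2.1) and the admissibility of the nominal controllers. This will matter for Theorem 3.2.

**Claim 1:** *Suppose that the solution and $\hat\theta_k$ are defined at $\tau_k$. Then $\tau_{k+1}>\tau_k$, the solution is uniquely defined up to $\tau_{k+1}$, and $N(x(t))\le2P(t)$ on $[\tau_k,\tau_{k+1})$. If $\tau_{k+1}<\infty$, then*

$$P_{k+1}\ge N(x(\tau_{k+1}))\ge2\Pi(P_k,\tau_{k+1}-\tau_k)\ge2^{1-(\tau_{k+1}-\tau_k)}P_k. \tag{3.4}$$

**Proof of Claim 1:** We have $N(x(\tau_k))\le P_k$ and $P_k>0$, so $\tau_{k+1}>\tau_k$. By admissibility, the solution cannot cease to exist before the trigger fires. Inequality (3.4) follows from the right continuity of $\Pi(P_k,\cdot)$ and from $T\ge1$. ◁

**Claim 2:** *At each event $\tau_k$, $k\ge1$, a rational refuting triple exists. Moreover,*

$$|\varphi_k|\le G(r_k),\qquad|Y_k-\varphi_k'\theta|\le\|d\|_{[\tau_{k-1},\tau_k]}, \tag{3.5}$$

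$$r_k\le2P_{k-1},\qquad P_k\le\sigma(r_k),\qquad\text{and hence}\quad r_{k+1}\le S(r_k). \tag{3.6}$$

**Proof of Claim 2:** Put $\vartheta=\hat\theta_{k-1}$ and $v=N(x(\tau_k))>0$. On $[\tau_{k-1},\tau_k]$, let $\hat d$ be the orthogonal projection of $g(\theta-\vartheta)+d$ onto the range of $h'$. It is measurable and essentially bounded, and

$$\dot x=f+h(g\vartheta+\hat d).$$

So $x$ solves the nominal closed loop for $\vartheta$ with disturbance $\hat d$, and (H1), (H2) apply to it. We show that

$$|\hat d(t)|>\rho\big(\max\{v,N(x(t))\}\big) \tag{3.7}$$

on a set of positive measure.

Suppose not. For each $j$ with $t_j:=\tau_{k-1}+T_j(P_{k-1})\le\tau_k$, let $N_j\ge v$ be the maximum of $N(x)$ on $[t_j,\tau_k]$. Then $\gamma(\|\hat d\|_{[t_j,\tau_k]})\le N_j/2$. Estimate (2.2) from time $t_0$ gives $N_0\le\max\{P_{k-1},N_0/2\}$, so $N_0\le P_{k-1}$. If $N_j\le2^{-j}P_{k-1}$, then (2.2) from time $t_j$ and the choice of $T$ give $N_{j+1}\le2^{-j-1}P_{k-1}$. For the last $j$ we obtain $v\le\Pi(P_{k-1},\tau_k-\tau_{k-1})$, which contradicts (3.4).

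Choose an interior time $t^*$ at which (3.7) holds and which is a Lebesgue point of $h$ and of $h\hat d$ along the solution. Choose $\lambda$ with $h'\lambda=\hat d$ at $t^*$. As $[s,t]$ shrinks to $t^*$,

$$Y-\varphi'\vartheta=\frac{\int_s^t\lambda'h\hat d}{\int_s^t|h'\lambda|}\to|\hat d(t^*)|,\qquad r\to\max\{v,N(x(t^*))\}.$$

Hence a refuting triple exists. The conditions $W>0$ and (2.8) are open in $(s,t,\lambda)$, so a rational one exists.

The first bound in (3.5) follows from (H2). The second follows from $Y-\varphi'\theta=W^{-1}\int_s^t\lambda'hd$. Inequalities (3.6) follow from Claim 1, (2.6) and (2.7). ◁

For $s>0$, call the data *$s$-consistent after $t_0$* if there exists $\theta^*\in\Theta$ such that

$$|Y_k-\varphi_k'\theta^*|\le s\quad\text{and}\quad J_k(\theta^*)\le2s^2\qquad\text{whenever }\tau_k>t_0. \tag{3.8}$$

This property is preserved when $s$ or $t_0$ is increased. A *run* is a finite sequence of consecutive events. Put

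$$c=\sqrt{18\cdot2^l},\qquad\Delta=\max\{1,\operatorname{diam}\Theta\},\qquad\varepsilon(s)=\min\{1,s/\Delta\}.$$

**Claim 3:** *Let the data be $s$-consistent after $t_0$. Consider a run of $\ell$ events after $t_0$, all with $\rho(r_k)\ge2s$. Let $R_1\ge\dots\ge R_\ell$ be their levels in decreasing order, and let $R_i\ge0$ be arbitrary for $i>\ell$. Then*

$$\prod_{i=1}^{\ell}\frac{\rho(R_i)}{cs}\le\Big(\frac{\sqrt3}{\varepsilon(s)}\Big)^l\prod_{i=1}^{l}G(R_i). \tag{3.9}$$

**Proof of Claim 3:** Let the run have indices $k_0+1,\dots,k_0+\ell$ and write $\varepsilon=\varepsilon(s)$. For $k_0\le k\le k_0+\ell$ define

$$\delta_k=\theta^*-\hat\theta_k,\qquad B_k=\varepsilon^2I+\sum_{j=k_0+1}^k2^{j-k}\varphi_j\varphi_j'.$$

We have $\delta_{k_0}'B_{k_0}\delta_{k_0}\le s^2$. For $k>k_0$, the triangle inequality and $J_k(\hat\theta_k)\le J_k(\theta^*)$ give

$$\delta_k'B_k\delta_k\le s^2+\Big(\sqrt{J_k(\theta^*)}+\sqrt{J_k(\hat\theta_k)}\Big)^2\le9s^2 .$$

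By (2.8) and (3.8), $\varphi_k'\delta_{k-1}\ge\rho(r_k)-s\ge\rho(r_k)/2$. The Cauchy–Schwarz inequality then yields $\varphi_k'B_{k-1}^{-1}\varphi_k\ge\rho(r_k)^2/(36s^2)$. Since $B_k\succeq\frac12B_{k-1}+\varphi_k\varphi_k'$, we get

$$\det B_k\ge2^{-l}\big(1+2\varphi_k'B_{k-1}^{-1}\varphi_k\big)\det B_{k-1}\ge\Big(\frac{\rho(r_k)}{cs}\Big)^2\det B_{k-1}. \tag{3.10}$$

For an upper bound, restrict the quadratic form of $B_{k_0+\ell}$ to the vectors orthogonal to the regressors of the $i-1$ highest levels (to all regressors if $i>\ell$). The weights $2^{j-k}$ sum to at most 2. By (3.5) and the Courant–Fischer theorem, the $i$-th largest eigenvalue of $B_{k_0+\ell}$ is at most $\varepsilon^2+2G(R_i)^2\le3G(R_i)^2$. Combining this with (3.10) and $\det B_{k_0}=\varepsilon^{2l}$ proves (3.9). ◁

**Claim 4:** *There exist $\omega,\Gamma\in K_\infty$ with $\Gamma\ge2\omega$, and finite numbers $T^*(R,s)$, such that the following hold whenever the data are $s$-consistent after $t_0$.*

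*(a) If $P(t_0)\le s$, then $P(t)\le\omega(s)$ for $t\ge t_0$.*

*(b) The event times have no finite accumulation point, and the solution is defined and bounded on $\Re_+$.*

*(c) If $P(t_0)\le R$, then $N(x(t))\le\Gamma(s)$ for $t\ge t_0+T^*(R,s)$.*

**Proof of Claim 4:** (a) If there is no event after $t_0$, there is nothing to prove. Otherwise let $k_1$ be the first such event. Claim 1 gives $P_{k_1}\le\sigma(2s)$, so $r_{k_1+1}\le S(2s)$. By (3.6), it suffices to bound $r_k$ for $k>k_1$.

By (H3), there is $R\ge S(2s)$, depending only on $s$, such that $\rho(R)\ge2s$ and

$$\frac{G(S^{(l)}(r))}{G(r)}\le\frac{\rho(S^{(l)}(r))}{2cs}\qquad\text{whenever }S^{(l)}(r)\ge R. \tag{3.11}$$

Consider a run of $\ell$ events with levels above $R$ that immediately follows an event of level at most $R$. Order its levels as in Claim 3 and put $R_i=R$ for $i>\ell$.

For $i\le\ell$, the first event of the run with level at least $R_i$ is preceded by an event of level at most $R_{i+1}$. Hence (3.6) gives $R_i\le S(R_{i+1})$, and this inequality is trivial for $i>\ell$. Therefore $R_i\le S^{(l)}(R_{i+l})$. Applying (3.11) with $S^{(l)}(r)=R_i$, so that $r\le R_{i+l}$, we find

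$$\frac{G(R_i)}{G(R_{i+l})}\le\frac{\rho(R_i)}{2cs},\qquad i=1,\dots,\ell .$$

The product of the left-hand sides telescopes to $G(R)^{-l}\prod_{i=1}^lG(R_i)$. Comparison with (3.9) gives

$$2^\ell\le\big(\sqrt3\,G(R)/\varepsilon(s)\big)^l. \tag{3.12}$$

Thus $\ell$ is bounded in terms of $s$. The levels in the run are at most $S^{(\ell)}(R)$, so they are also bounded in terms of $s$.

Let $\omega_0(s)$ be the supremum of $P(t)$, $t\ge t_0$, over all solutions that meet the hypotheses of (a). We have shown that $\omega_0$ is finite, and it is non-decreasing. It remains to show that $\omega_0(s)\to0$ as $s\to0$.

Fix any $R>0$, and let $s\le1$ satisfy $S(2s)\le R$ and $2s\le\rho(R)$. If a run of $l+1$ events with levels above $R$ followed an event of level at most $R$, then (3.9) would give

$$\Big(\frac{\rho(R)}{cs}\Big)^{l+1}\le\Big(\frac{\sqrt3\,\Delta\,G(S^{(l+1)}(R))}{s}\Big)^l. \tag{3.13}$$

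This is false for small $s$. For such $s$, all $r_k$ with $k>k_1$ are at most $S^{(l)}(R)$. Since $R$ is arbitrary, $\omega_0(s)\to0$. Take any $\omega\in K_\infty$ with $\omega\ge\omega_0$.

(b) Apply (a) with $\max\{s,P(t_0)\}$ in place of $s$. It shows that $P$, and hence $x$, is bounded. By (3.4), $P_k\ge2^{k-\tau_k}P_0$, so $\tau_k\to\infty$ if there are infinitely many events.

(c) Put $\bar P=\omega(\max\{R,s\})$, $\bar s=\max\{s,\sigma(\rho^{-1}(2cs))\}$ and $\Gamma(s)=2\omega(\bar s)$. By (a), $P\le\bar P$ after $t_0$.

Suppose that $P>\bar s$ on $[t_0,t_1]$. By (3.6), every event in $(t_0,t_1]$ has $\rho(r_k)\ge2cs$, and every such event except the first has $r_k\le2\bar P$. By (3.9), their number is at most $1+l\log_2(\sqrt3\,G(2\bar P)/\varepsilon(s))$. By (2.5), an event-free subinterval of $[t_0,t_1]$ has length at most $(1+\log_2(\bar P/\bar s))\max_{[\bar s,\bar P]}T$. So $t_1-t_0$ is bounded in terms of $R$ and $s$.

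Consequently $P\le\bar s$ at some time in $[t_0,t_0+T^*(R,s)]$, for a suitable $T^*$. From that time on, (a) gives $N(x)\le2P\le\Gamma(s)$. ◁

We can now finish the proof. Put $D=\|d\|$. By (3.5), the data are $s$-consistent after $0$, with $\theta^*=\theta$, for every positive $s\ge D$. Claims 1, 2 and 4 give existence, uniqueness, the absence of accumulating events, and

$$N(x(t))\le2\omega(\max\{P_0,D\}). \tag{3.14}$$

Let $\beta_0(R,t)$ be the supremum of $N(x(t'))$ over all solutions with $P_0\le R$ and all $t'\ge t$ at which $N(x(t'))>\Gamma(2D)$, with $\sup\emptyset=0$. By (3.14), only solutions with $D<P_0$ contribute, so $\beta_0(R,t)\le2\omega(R)$. Clearly $\beta_0$ is non-decreasing in $R$ and non-increasing in $t$.

Given $s>0$, choose an integer $i_0\ge0$ with $2^{i_0}s\ge R$ and let $t\ge\max_{0\le i\le i_0}T^*(R,2^is)$. If $s<D<R$, then $D\le2^is<2D$ for some $i\le i_0$, and Claim 4(c) shows that the solution does not contribute. If $D\le s$, it contributes at most $\Gamma(s)$. Hence $\beta_0(R,t)\to0$ as $t\to\infty$. The function

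$$\tilde\beta(R,t)=R\exp(-t)+\frac1R\int_R^{2R}\!\!\int_{t-1}^t\beta_0(r,\max\{\tau,0\})\,d\tau\,dr,\qquad\tilde\beta(0,t)=0,$$

is of class $KL$ and majorizes $\beta_0$. This proves (3.1).

If there are finitely many events, then $P(t)\to0$ and (3.2) is clear. Otherwise let $s>\limsup|d|$. By (3.5) and the forgetting factor in (2.9), condition (3.8) holds with $\theta^*=\theta$ for all large $k$. Claim 4(c) gives $\limsup N(x(t))\le\Gamma(s)$, and (3.2) follows. ◁

**Proof of Theorem 3.2:** The controller runs the regulator of Section 2 for one non-empty set $\Theta_j$ at a time, starting with any $j$. It stores the pairs $(\varphi_i,Y_i)$ of all events. After the $k$-th event it computes

$$E_j(k)=\min_{\vartheta\in\Theta_j}\max_{i\le k}|Y_i-\varphi_i'\vartheta|,\qquad\Phi_j(k)=\Gamma_j(E_j(k)),\qquad F(k)=\min_j\Phi_j(k).$$

If the active index $j$ has $\Phi_j(k)>2F(k)$, it is replaced by the smallest minimizing index, and the regulator for the new set is started afresh from the current state.

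Let $E(k)$ be defined like $E_j(k)$, with $\Theta$ in place of $\Theta_j$. This minimum is attained, because it is the value of a linear program. If $E(k)=0$, then some $\Phi_j(k)$ vanishes. If $E(k)>0$, then $\Phi_j(k)\ge jE(k)$ tends to infinity with $j$. In both cases $F(k)$ is well defined. All these quantities are non-decreasing in $k$. Fix $j^*\ge|\theta|$. By (3.5),

$$F(k)\le\bar F:=\Gamma_{j^*}(\|d\|).$$

We show that the index changes only finitely often.

Suppose first that $E(k_1)>0$ for some $k_1$. For $k\ge k_1$ we have $E(k_1)\le F(k)\le\bar F$, and only indices $j\le\bar F/E(k_1)$ can be selected. If $j$ is selected at $k$, abandoned at $k'$ and selected again at $k''$, then

$$F(k'')=\Phi_j(k'')\ge\Phi_j(k')>2F(k')\ge2F(k).$$

So each of these finitely many indices is selected finitely often.

Suppose next that $E(k)=0$ for all $k$. The affine spaces $\{\vartheta:\varphi_i'\vartheta=Y_i,\ i\le k\}$ decrease, so they are eventually constant. From then on, the non-empty set of indices with $\Phi_j(k)=0$ is fixed. Any further change selects one of these indices and is the last change.

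If there are finitely many events, then $x$ is bounded and tends to zero. Otherwise the final index $j$ satisfies $E_j(k)\le D':=\Gamma_j^{-1}(2\bar F)$ for all $k$. By compactness, some $\theta^*\in\Theta_j$ satisfies $|Y_i-\varphi_i'\theta^*|\le D'$ for all $i$. The data of the final regulator are therefore $s$-consistent for every $s>D'$. Claim 4 does not require the true parameter to lie in $\Theta_j$. It shows that the solution is global and bounded, with $\limsup N(x(t))\le\Gamma_j(D')=2\bar F$. Admissibility for $d\in L^\infty_{loc}$ follows by truncating $d$. ◁

**Proof of Corollary 3.3:** Take $\sigma(r)=\beta(r,0)+r+r^p$ and replace $\gamma(r)$ by $\gamma(r)+r^q$. For large $r$, and up to positive constant factors, $S^{(l)}(r)$ behaves like $r^{p^l}$ and $\rho(r)$ like $r^{1/q}$. The quotient in (2.4) is then of order $r^{b(p^l-1)-p^l/q}$. The exponent is negative exactly when (1.1) holds. ◁

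## 4. Necessity of the Growth Assumption

The next result shows that (1.1) is a limit on all controllers, and not only on the scheme of Section 2.

**Theorem 4.1:** *Let $bq(1-p^{-l})\ge1$. There is a system (2.1) of type $(l,p,q,b)$, with $n=4$, $m=2$, $\nu=1$, $\Theta=[-1,1]^l$, $f,g\in C^\infty$ and constant $h$, that has the following properties.*

*(i) There exist $D>0$ and $x(0)$ such that, for every admissible controller, some $\theta\in\Theta$ and some $d$ with $\|d\|\le D$ give an unbounded solution.*

*(ii) If $bq(1-p^{-l})>1$, then (i) holds for every $D>0$, with $x(0)$ depending on $D$ and with $d(t)\to0$.*

*(iii) Assumption (H1) also holds with a static feedback $k(\theta,x)$ that is $C^\infty$ in $(\theta,x)$ and satisfies $k(\theta,0)=0$, with gain exponent $pq$ in place of $q$.*

The choice $l=1$, $p=2$, $q=1$, $b=3$ gives the one-parameter system mentioned in the abstract. For this choice, the function $N$ below is a norm.

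We first construct the system. Put $a=1/q$ and $\alpha=b-a$. The hypothesis of the theorem is equivalent to

$$\alpha p^l\ge b, \tag{4.1}$$

with strict inequality in case (ii). In particular, $p>1$ and $\alpha>0$.

The state is $x=(\xi,y,v)\in\Re^2\times\Re\times\Re$. We write $\xi$ in polar form, with radius $z=|\xi|$ and angle $2\pi\psi/(9l)$, and call $\psi$ the phase. Choose smooth $\chi,\zeta:\Re\to[0,1]$ such that $\chi=1$ on $[-1,1]$, $\chi=0$ outside $(-2,2)$, $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Choose smooth 9-periodic functions $A\ge0$ and $C,M,H$ with values in $[0,1]$, as follows on $[0,9]$:

* $A$ (amplification) is supported in $(0,1)$, and $\int_0^1A=\ln p$.
* $C$ (commitment) is supported in $(1,4)$ and equals 1 on $[2,3]$.
* $M$ (measurement) is supported in $(4,9)$ and equals 1 on $[5,8]$.
* $H$ (hold) is supported in $(5,8)$, equals 1 on $[6,7]$, and is monotone on $[5,6]$ and on $[7,8]$.

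Let $\mu$ be a smooth $9l$-periodic function with values in the convex hull of $e_1,\dots,e_l$, such that $\mu=e_j$ on $[9j-8,9j]$ for $j=1,\dots,l$. With $w=v/z^a$, the system is

$$\begin{aligned}
\dot\psi&=\zeta(z)\big(1-H(\psi)\chi(u_1)\big),\\
\dot z&=-z+\zeta(z-1)\,z\,\big(2+A(\psi)\ln z-2H(\psi)\chi(w/4)\big),\\
\dot y&=-(1-\zeta(z))y+\zeta(z)z^{-\alpha}\big(C(\psi)u_2+3\alpha\tanh u_2\big),\\
\dot v&=-(a+1)v+\zeta(z)M(\psi)\chi(w/8)\,z^b\big(\mu(\psi)'\theta-y\big)+d .
\end{aligned} \tag{4.2}$$

For $z\le1$ it reads $\dot\xi=-\xi$, $\dot y=-y$, $\dot v=-(a+1)v+d$, so it is smooth on $\Re^4$. It has the form (2.1) with $h=(0,0,0,1)'$ and $g=\zeta(z)M(\psi)\chi(w/8)z^b\mu(\psi)'$. We take

$$N(x)=\max\{z,\ |y|,\ (|v|/4)^q\},$$

so that (H2) holds with $G(r)=(1+r)^b$.

The mechanism is as follows. To reduce a large $z$, the controller must first commit to a value $y$ within about $z^{-\alpha}$ of one component of $\theta$, and then hold the phase in the measurement zone. The measurement reveals that component only to within about $Dz^{-b}$. The same component is tested again $l$ amplifications later, when the required accuracy is $z^{-\alpha p^l}$.

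**Proof of Theorem 4.1:** *Step 1: the nominal controllers.* Put $\eta=z^\alpha(y-\mu(\psi)'\theta)$ and define $k(\theta,x)$ by

$$u_1=\zeta(z)\eta,\qquad u_2=-\zeta(z)\big((1+\alpha)\eta+\eta^3\big). \tag{4.3}$$

Let $K_\theta$ be the same law, except that $u_1=2$ on $[0,t^*)$. Here $t^*$ is the least $t\ge1$ with $\psi(0)+t\equiv3 \pmod 9$ if $z(0)\ge2$, and $t^*=0$ otherwise. Both controllers are admissible. We verify (2.2) for both on an interval $[s,t]$. In this step $D=\|d\|_{[s,t]}$, and $L$ denotes various constants independent of $\theta$ and of the solution.

Since $\dot z=-z$ for $z\le2$, the times with $z\ge2$ form an initial interval, possibly empty. We consider this interval first. When $\psi\in[1,9]$ modulo 9, we have $|\dot z/z|\le1$ and

$$\dot\eta=\alpha(\dot z/z)\eta+C(\psi)u_2+3\alpha\tanh u_2 .$$

Since $3\tanh r\ge r$ on $[0,2]$, the quantity $|\eta|$ does not increase there while $|\eta|\le2$. When $\psi\in[2,3]$ modulo 9, we have $\dot\psi=1$ and $\eta\dot\eta\le-\eta^4$. So a complete passage through $[2,3]$ ends with $|\eta|\le1$. For $K_\theta$, the first complete passage ends at $t^*$. Afterwards $\dot\psi=1-H(\psi)$, and the phase cannot pass the next point congruent to 6. It follows that the phase advances by at most 13 in total, and that $\int A(\psi)\,dt\le\ln p$.

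Call a time *holding* if $H(\psi)\ge3/4$ and $|u_1|<2$. At other times $\dot\psi\ge1/4$, so the non-holding times have total length at most 52. The holding times form at most one interval in each period of the phase, hence at most two intervals. Put $U=\max\{z,(|v|/4)^q\}\ge2$.

At a holding time, $A=0$ and $|\eta|<2$. If $|v|\le4z^a$, then $\dot z\le-z/2$. If $|v|\ge4\max\{z^a,D\}$, then

$$\tfrac{d}{dt}|v|\le-(a+1)|v|+2z^a+D\le-a|v| .$$

Therefore, on a holding interval from $t_1$ to $t_2$,

$$U(t_2)\le\max\big\{U(t_1)\exp(-(t_2-t_1)/2),\ D^q\big\}. \tag{4.4}$$

On a non-holding interval we use $\frac d{dt}\ln z\le A\ln z+1$. The term containing $\theta$ in (4.2) vanishes for $|v|\ge16z^a$, so

$$|v(t_2)|\le\max\Big\{|v(t_1)|,\ 16\max_{[t_1,t_2]}z^a,\ D\Big\}. \tag{4.5}$$

These two facts give

$$U(t_2)\le L\max\{U(t_1)^{\kappa},D^q\},\qquad\kappa=\exp\Big(\int_{t_1}^{t_2}A(\psi)\,dt\Big). \tag{4.6}$$

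We chain (4.4) and (4.6) over at most five intervals. The product of the exponents $\kappa$ is at most $p$, and we obtain

$$U(t)\le L\max\big\{U(s)^p\exp(-(t-s)/2),\ D^q,\ D^{pq}\big\}. \tag{4.7}$$

For $K_\theta$, all amplification takes place within the non-holding interval $[0,t^*)$. Only the first interval of the chain can then have $\kappa>1$, and the term $D^{pq}$ is absent.

For all values of $z$, the quantity $|y|$ does not increase while $|y|\ge1$. At a holding time $|y|\le3$. Thus $|y(t)|\le N(x(s))$, and $|y(t)|\le3\le2U(t)$ if $t-s>52$. So (4.7) also holds with $N(x)$ in place of $U$, again without $D^{pq}$ for $K_\theta$.

The region $1\le z\le2$ is crossed in time at most $\ln2$. By (4.5), $N(x(t_2))\le L\max\{N(x(t_1)),D^q\}$ there. For $z\le1$, the linear equations give $N(x(t_2))\le L\max\{N(x(t_1))\exp(t_1-t_2),D^q\}$. Hence (H1) holds with

$$\beta(r,t)=L(r+r^p)\exp(-t/2),$$

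with $\gamma(r)=Lr^q$ for $K_\theta$ and $\gamma(r)=L(r^q+r^{pq})$ for $k$. This shows that the system is of type $(l,p,q,b)$, and it proves (iii).

*Step 2: an escaping path.* Fix an admissible controller and put $\Lambda=(32a+48)\exp(3\alpha)$. Choose $z_0\ge3\exp(3)$ so large that

$$2\Lambda z_0^{-\alpha}\le1,\qquad(z\exp(-2))^p\ge2^{1/\alpha}z\quad\text{for all }z\ge z_0. \tag{4.8}$$

Start from $z=z_0$, $\psi=4$, $y=v=0$. Let $t_i$ and $\bar t_i$ be the times at which the phase reaches $9i+4$ and $9i+9$. We call $[t_i,\bar t_i)$ the $i$-th *visit*. During it, $A=C=0$ and $\mu=e_{j(i)}$, where $j(i)=1+(i\bmod l)$. Put

$$z_i=z(t_i),\qquad Z_i=\sup_{[t_i,\bar t_i)}z,\qquad\Delta_i=\Lambda z_i^{-\alpha}.$$

With $\vartheta^{-1}=0$, define at time $t_i$

$$\vartheta^i=\vartheta^{i-1}\pm\Delta_ie_{j(i)},$$

where the sign is chosen so that $|\vartheta^i_{j(i)}-y(t_i)|\ge\Delta_i$. On $[t_i,t_{i+1}]$, let the closed loop evolve with parameter $\vartheta^i$ and zero disturbance.

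This continuation exists whenever $\vartheta^i\in\Theta$. Indeed, the path built up to $t_i$ is a solution for the constant parameter $\vartheta^i$, with disturbance $g(x)(\vartheta^{i'}-\vartheta^i)$ on $[t_{i'},t_{i'+1})$ for $i'<i$. Extend this disturbance by zero and use admissibility.

Assume inductively that $z_i\ge z_0$ and $\vartheta^i\in\Theta$. We claim that

$$z(t)\ge z(s)\exp(t-s-2)\quad\text{for all }s\le t\text{ in the }i\text{-th visit}. \tag{4.9}$$

Put $\delta=\vartheta^i_{j(i)}-y$ and suppose that $\delta(t_i)\ge\Delta_i$; the other sign is symmetric. Consider the largest initial part of the visit on which $\delta\ge\Delta_i/2$ and $z\ge z_i\exp(-3)$. There $z\ge3$, so

$$\dot z/z=1-2H(\psi)\chi(w/4)\in[-1,1].$$

This rate equals 1 unless $\psi-9i\in[5,8]$ and $|w|\le8$. The first of these conditions holds on a single time interval. When both hold,

$$\dot w=-(a+1+a\dot z/z)w+z^\alpha\delta\ge-8(2a+1)+\tfrac12\Lambda\exp(-3\alpha)=16 .$$

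So both conditions hold for a total time of at most 1, which gives (4.9) on this part of the visit. On the same part,

$$|\delta(t)-\delta(t_i)|\le3\alpha\int_{t_i}^tz^{-\alpha}\le3\exp(2\alpha)z_i^{-\alpha}<\Delta_i/2 .$$

Thus the two inequalities defining this part hold strictly throughout it, and it is the whole visit. This proves (4.9).

If the solution ceases to exist before $t_{i+1}$, it is unbounded by admissibility. If the visit lasts forever, the solution is unbounded by (4.9). In either case we stop and set $\theta=\vartheta^i$. Otherwise the phase crosses the next amplification zone at unit speed, and

$$z_{i+1}\ge z(\bar t_i)^p\ge(Z_i\exp(-2))^p. \tag{4.10}$$

By (4.8), $z_{i+1}\ge2^{1/\alpha}z_i$. Hence $\Delta_{i+1}\le\Delta_i/2$ and $\sum_i\Delta_i\le1$, which closes the induction. If the construction never stops, then $t_i\to\infty$ and $z_i\to\infty$, and we set $\theta=\lim\vartheta^i\in\Theta$. In all cases the path is unbounded.

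*Step 3: the disturbance.* The controller sees only the state. The path is therefore the closed-loop solution for the constant parameter $\theta$ and the disturbance

$$d(t)=g(x(t))(\vartheta^i-\theta),\qquad t\in[t_i,t_{i+1}),$$

with $d=0$ from the last stage on if the construction stops. This disturbance vanishes outside the visits. During the $i$-th visit it involves only the component $j(i)$, which is changed later only at the stages $i+l,i+2l,\dots$. It is zero if stage $i+l$ is not reached. Otherwise, iterating (4.10) gives $z_{i+l}\ge c_0Z_i^{p^l}$, where $c_0>0$ depends only on $p$ and $l$. Then

$$|d(t)|\le2Z_i^b\Delta_{i+l}\le2\Lambda c_0^{-\alpha}Z_i^{\,b-\alpha p^l}.$$

By (4.1), $\|d\|\le2\Lambda c_0^{-\alpha}z_0^{\,b-\alpha p^l}$. Neither this bound nor $z_0$ depends on the controller, which proves (i). If (4.1) is strict, the bound tends to zero as $z_0\to\infty$, and $d(t)\to0$ because $Z_i\to\infty$ or the construction stops. This proves (ii). ◁

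The dependence of $x(0)$ on $D$ in (ii) cannot be avoided. The argument based on (3.13) does not use (H3). Applied with $R=2P_0$, it shows that under (H1) and (H2) alone our regulator keeps the state bounded for all disturbances below a positive margin that depends on $P_0$. Theorem 4.1(ii) shows that, in general, no controller can make this margin independent of the initial state.

## 5. Concluding Remarks

Corollary 3.3 and Theorem 4.1 together show that ISS stabilizability for each parameter value implies adaptive ISS stabilizability, for all systems of type $(l,p,q,b)$, exactly when $bq(1-p^{-l})<1$. Regulation-triggered certainty equivalence attains this limit.

The criterion concerns a class of systems, and an individual system beyond the limit may still be adaptively stabilizable because of its structure. The examples attain the exact exponents with nominal controllers that switch once. If the nominal feedback is required to be smooth and static, our results give possibility for $bq(1-p^{-l})<1$ and impossibility for $bq(1-p^{-l})\ge p$, and they leave the intermediate range open. Measurement noise, and a finite-dimensional replacement for the search in (2.7)–(2.8), also remain to be studied.

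## References

[1] I. Karafyllis and M. Krstic, "Adaptive Certainty-Equivalence Control With Regulation-Triggered Finite-Time Least-Squares Identification", Part I: Design (arXiv:1609.03016) and Part II: Analysis, 2016; *IEEE Transactions on Automatic Control*, 63, 2018, 3261–3275.

[2] I. Karafyllis, M. Kontorinaki and M. Krstic, "Adaptive Control by Regulation-Triggered Batch Least-Squares Estimation of Non-Observable Parameters", arXiv:1811.10833.

[3] I. Karafyllis, M. Krstic and A. Aslanidis, "On Disturbance-to-State Adaptive Stabilization without Parameter Bound by Nonlinear Feedback of Delayed State and Input", arXiv:2304.02938.

[4] I. Karafyllis and M. Krstic, *Robust Adaptive Control: Deadzone-Adapted Disturbance Suppression*, SIAM, 2025.

[5] I. Karafyllis, A. Aslanidis and M. Krstic, "Partial-State Deadzone-Adapted Disturbance Suppression Control for Strict-Feedback Systems", arXiv:2610.05797.

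[6] J.-B. Pomet and L. Praly, "Adaptive Nonlinear Regulation: Estimation from the Lyapunov Equation", *IEEE Transactions on Automatic Control*, 37, 1992, 729–740.

[7] M. Krstic, I. Kanellakopoulos and P. Kokotovic, *Nonlinear and Adaptive Control Design*, Wiley, 1995.

[8] J. P. Hespanha, D. Liberzon and A. S. Morse, "Supervision of Integral-Input-to-State Stabilizing Controllers", *Automatica*, 38, 2002, 1327–1335.

[9] D. Angeli and E. Mosca, "Adaptive Switching Supervisory Control of Nonlinear Systems with No Prior Knowledge of Noise Bounds", *Automatica*, 40, 2004.

[10] D. Ho, H. M. Le, J. C. Doyle and Y. Yue, "Online Robust Control of Nonlinear Systems with Large Uncertainty", arXiv:2103.11055.

[11] J. Köhler, "Certainty-Equivalent Adaptive MPC for Uncertain Nonlinear Systems", arXiv:2603.17843.

[12] L. Guo, "On Critical Stability of Discrete-Time Adaptive Nonlinear Control", *IEEE Transactions on Automatic Control*, 42, 1997.

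[13] C. Li and L.-L. Xie, "On Robust Stability of Discrete-Time Adaptive Nonlinear Control", *Systems & Control Letters*, 55, 2006.

[14] Z. Liu, "Fundamental Limits of Adaptive Stabilization with an Unknown Growth Exponent", arXiv:2609.02740.

[15] E. D. Sontag and Y. Wang, "On Characterizations of the Input-to-State Stability Property", *Systems & Control Letters*, 24, 1995, 351–359.

[16] T. L. Lai and C. Z. Wei, "Least Squares Estimates in Stochastic Regression Models with Applications to Identification and Control of Dynamic Systems", *Annals of Statistics*, 10, 1982, 154–166.

[17] D. Russo and B. Van Roy, "Eluder Dimension and the Sample Complexity of Optimistic Exploration", *Advances in Neural Information Processing Systems*, 26, 2013.
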